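\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\TM}{\widetilde{M}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\QCoh}{\mathsf{QCoh}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
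\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Lines on a family of quadric surfaces]
{Lines on a family of quadric surfaces:\\ a toric model and the derived category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be the relative scheme of lines of a generic family of quadric surfaces
over a smooth threefold $Y$. Kuznetsov decomposed the derived category of $M$ into
the derived category of a small resolution of the discriminant double covering,
the derived category of the even Clifford algebra, and an exceptional collection.
We give a short proof of his theorem. \'Etale locally on $Y$ the scheme $M$ is pulled
back from a single toric fourfold, on which the decomposition is given by four line bundles
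and the structure sheaf of a plane. The proof uses no flips, no Minimal Model Program,
and no Azumaya algebras.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the main theorem of~\cite{K14},
which describes coherent sheaves on the scheme of lines of a quadric surface fibration
up to derived equivalence.

We work over $\C$. Let $\CV$ be a vector bundle of rank $4$ on a variety $Y$, and let
$Q \subset \PP_Y(\CV)$ be the flat family of quadrics defined by a line subbundle
$\CL \subset S^2\CV^\vee$. Write $D_r \subset Y$ for the locus where the corank is at least $r$;
thus $D_1$ is the zero scheme of the discriminant. The \emph{relative scheme of lines}
$M \subset \Gr_Y(2,\CV)$ is the zero scheme of the restriction of the quadratic form
to the tautological subbundle $\CU$. Let
$$
\rho\colon M \longrightarrow X \longrightarrow Y
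$$
be its projection to $Y$ together with the Stein factorization.

In the situation of the theorem below, $X$ is the double covering of $Y$ branched along $D_1$.
It has a node over each point $y_i \in D_2$, and the fiber of $M$ over $y_i$ consists of two planes.
Label them $\Sigma_i^+$ and $\Sigma_i^-$ in any way. The labeling determines a small resolution
$X^+ \to X$, namely the one for which the rational map $M \dashrightarrow X^+$ is undefined along
the planes $\Sigma_i^+$ (see Section~\ref{s-res}). In general $X^+$ is only an algebraic space.
Finally, let
$$
\CB_0 = \CO_Y \oplus (\wedge^2\CV\otimes\CL) \oplus (\wedge^4\CV\otimes\CL^2)
$$
be the sheaf of even Clifford algebras of the family~\cite{K08}.

\begin{theorem}[Kuznetsov]\label{main}
Suppose that $Y$ and $Q$ are smooth, that $\dim Y = 3$, and that $D_2 = \{y_1,\dots,y_N\}$
is a finite set of ordinary double points of $D_1$. Then $M$ is smooth, the sheaves $\CO_{\Sigma_i^+}$
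form a completely orthogonal exceptional collection, and there is a semiorthogonal decomposition
$$
\D^b(M) = \langle \D^b(X^+),\ \D^b(Y,\CB_0),\ \{\CO_{\Sigma_i^+}\}_{i=1}^N \rangle.
$$
\end{theorem}

The proof in~\cite{K14}, which is the only complete one we know of, embeds $\D^b(Y,\CB_0)$
by resolving a Clifford module on the Grassmannian. It then flips the planes $\Sigma_i^+$,
shows by the relative Minimal Model Program that the result is a $\PP^1$-fibration over $X^+$,
and applies the decompositions of Bondal--Orlov and Bernardara. Its last step identifies a twisted
derived category of $X^+$ with $\D^b(Y,\CB_0)$. Equivalences of this last kind have since been
constructed in greater generality by Xie~\cite{X} and by Cheng and Olander~\cite{CO}.
Shah~\cite{Sh} embeds the Clifford component for other families of orthogonal Grassmannians,
under a rank condition which here would exclude the points $y_i$.

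We keep the functors of~\cite{K14}, but need none of these steps. The point is that near
\emph{every} point of $Y$ the family is \'etale locally pulled back from one family over $\mathbb{A}^3$,
whose scheme of lines is a toric fourfold of Picard rank $2$. There the three components are generated by
$$
\CO(1,-1)\oplus\CO, \qquad \CO(1,0)\oplus\CO(0,1), \qquad \CO_{\Sigma^+}.
$$
One Mayer--Vietoris sequence computes the required $\Ext$-groups between these line bundles,
and three Koszul complexes show that the five sheaves generate. Apart from the usual formalism
of derived functors, we use only Beilinson's theorem and the basic theorem on tilting bundles.
The latter is applied only to the small resolution of a node.

Several of the ingredients are borrowed. The map $\kappa$ in Proposition~\ref{charts} is that
of~\cite[Section~2]{K14}. Splitting off a hyperbolic plane \'etale locally is also the starting point
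of~\cite{X,CO}, and the divisor $Z$ in Proposition~\ref{full} is the hyperbolic reduction used there.
The principle that a semiorthogonal decomposition can be checked locally is developed in~\cite{BS}.
The algebra $\Lambda$ below is the noncommutative resolution of the node from~\cite{V},
and its relation to Clifford algebras appears in~\cite{LS}. The choice of line bundles follows
the ``window'' idea, see~\cite{Se}. Fourfold contractions with isolated two-dimensional fibers
were studied in~\cite{Ka}, and we claim no novelty for the toric fourfold itself.

In Section~\ref{s-geo} we construct the toric model and compute cohomology on it.
In Sections~\ref{s-res} and~\ref{s-cl} we embed $\D^b(X^+)$ and $\D^b(Y,\CB_0)$.
In Section~\ref{s-der} we prove semiorthogonality and generation.
Section~\ref{s-rem} contains two remarks.

\medskip\noindent{\bf Conventions.}
All functors are derived, and $\D^b(Y,\CB_0)$ refers to coherent right modules.
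An object \emph{generates} the smallest triangulated subcategory that contains it and is closed
under direct summands. The assumptions of Theorem~\ref{main} are in force throughout.

\section{Geometry of $M$}\label{s-geo}

Fix a $2$-dimensional vector space $K$. Put $V = \C e_1\oplus\C e_2\oplus K$, and let $x_1,x_2 \in V^\vee$
be the first two coordinates. The \emph{standard family} is the family of quadrics in $\PP(V)$ given by
$$
q = x_1x_2 - w, \qquad w \in Y_0 := S^2K^\vee \cong \mathbb{A}^3.
$$
A \emph{chart} is an affine scheme $U$ with \'etale morphisms $U \to Y$ and $\varphi\colon U \to Y_0$,
and with trivializations of $\CL$ and $\CV$ over $U$ in which the quadratic form is $x_1x_2 - \varphi$.

\begin{proposition}\label{charts}
The charts cover $Y$.
\end{proposition}
\begin{proof}
Let $y \in Y$ be a closed point and let $r$ be the corank of $Q_y$. The discriminant vanishes at $y$
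to order at least $r$, so the assumption on $D_2$ forces $r \le 2$. Hence near $y$ we can trivialize $\CL$
and split off a nondegenerate orthogonal summand of $\CV$ of rank $2$. It becomes hyperbolic
after extracting a square root of a unit. So on an \'etale neighborhood $U$ of $y$
the form is $x_1x_2 - \varphi$ for some morphism $\varphi\colon U \to Y_0$.
It remains to make $\varphi$ \'etale at $y$.

Let $K_y \subset K$ be the kernel of the form $\varphi(y)$; it has dimension $r$. The composition
$$
\kappa\colon T_yU \xrightarrow{\ d\varphi\ } S^2K^\vee \longrightarrow S^2K_y^\vee
$$
is surjective. For $r = 0$ this is trivial. For $r = 1$ it expresses the smoothness of $Q$
at the vertex of $Q_y$. For $r = 2$ the quadratic part of the equation $\det\varphi$ of $D_1$
is $\det\circ\, d\varphi$. It is nondegenerate, so $d\varphi$ is injective, hence bijective.

As $T_yU$ and $S^2K^\vee$ both have dimension $3$, the map $\kappa$ lifts to an isomorphism
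$T_yU \to S^2K^\vee$. The difference between this lift and $d\varphi$ takes values in
$\Ker(S^2K^\vee \to S^2K_y^\vee) = \mathfrak{gl}(K)\cdot\varphi(y)$.
After shrinking $U$ we can therefore write it as $dg\cdot\varphi(y)$, where $g\colon U \to \GL(K)$
and $g(y) = 1$. Changing the trivialization of $\CV$ by $g$ replaces $\varphi$ with $g\cdot\varphi$,
whose differential at $y$ is the chosen isomorphism.
\end{proof}

Let $M_0$ be the scheme of lines of the standard family. A subscript $U$ will denote base change
to a chart. Thus $M_U = M\times_Y U = M_0\times_{Y_0}U$, and the morphism $M_U \to M_0$ is \'etale and affine.

To describe $M_0$ we write the quadrics as determinants. For $\alpha,\beta \in K^\vee$ consider
the matrix of linear forms on $V$
\begin{equation}\label{matrix}
A = \begin{pmatrix} x_1 & \alpha \\ \beta & x_2 \end{pmatrix},
\qquad \det A = x_1x_2 - \alpha\beta.
\end{equation}
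Let $\Omega \subset K^\vee\times K^\vee\times\C^2$ be the set of $(\alpha,\beta,s,t)$
for which the two entries of
\begin{equation}\label{line}
A\begin{pmatrix} s \\ t \end{pmatrix} = \begin{pmatrix} sx_1 + t\alpha \\ s\beta + tx_2 \end{pmatrix}
\end{equation}
are linearly independent. Explicitly, this means that $(s,t)$, $(s,\alpha)$ and $(t,\beta)$ are all nonzero.
The two entries then cut out a line on the quadric $\det A = 0$, so we get a morphism
$\pi\colon\Omega \to M_0$ with $w = \alpha\beta$. It is invariant under the action of $\Gm^2$ with weights
$$
s\colon (1,0), \qquad t\colon (0,1), \qquad \alpha\colon (1,-1), \qquad \beta\colon (-1,1).
$$

\begin{proposition}\label{toric}
The morphism $\pi$ is a $\Gm^2$-torsor. The open subsets $W^+ = \{t \ne 0\}$ and $W^- = \{s \ne 0\}$
of $M_0$ are the total spaces of $\CO(-1)^{\oplus 2}$ over the projective planes with coordinates
$(s:\alpha)$ and $(t:\beta)$ respectively.
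\end{proposition}
\begin{proof}
Define $W^+ \subset M_0$ as the open subscheme of lines not passing through the point $[e_2]$,
and $W^-$ in the same way using $[e_1]$. They cover $M_0$ because $q(e_1+e_2) \ne 0$.
By~\eqref{line} their preimages in $\Omega$ are $\{t \ne 0\}$ and $\{s \ne 0\}$.
By symmetry it is enough to consider $W^+$.

A $2$-dimensional subspace of $V$ not containing $e_2$ is the graph $x_2 = \gamma$ of a linear form
$\gamma$ on a subspace $\{sx_1 + \alpha = 0\}$ of $\C e_1\oplus K$. The latter subspaces form
a rank $2$ bundle $\CH$ on the plane with coordinates $(s:\alpha)$. Hence, as a scheme, $W^+$ is the kernel
of the map of vector bundles
$$
\CH^\vee \oplus (S^2K^\vee\otimes\CO) \longrightarrow S^2\CH^\vee,
\qquad (\gamma,w) \mapsto x_1\gamma - w.
$$
This map is surjective since $x_1$ and $K^\vee$ span $\CH^\vee$, so the kernel is a vector bundle of rank $2$.
On the slice $t = 1$ the morphism $\pi$ is given by $(\gamma,w) = (-s\beta,\alpha\beta)$.
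This expression is bilinear in $(s,\alpha)$ and $\beta$, and it is nonzero when both are nonzero.
So it defines a fiberwise injective map from $\CO(-1)\otimes K^\vee$ to the kernel, which is
an isomorphism by rank. Finally, $\{t \ne 0\} \subset \Omega$ is a $\Gm^2$-torsor
over the total space of $\CO(-1)\otimes K^\vee$.
\end{proof}

The two planes in the fiber of $M_0$ over $w = 0$ are the zero sections
$$
\Sigma^+ = \{\beta = 0\} \subset W^+, \qquad \Sigma^- = \{\alpha = 0\} \subset W^-.
$$
The involution $x_1 \leftrightarrow x_2$ exchanges $(s,\alpha)$ with $(t,\beta)$, and so exchanges
the planes. \emph{From now on we use only those charts for which $\Sigma^+$ and $\bigsqcup\Sigma_i^+$
have the same preimage in $M_U$.} They still cover $Y$: shrink a chart until it has at most one point
over $D_2$, and apply the involution if necessary.

\begin{corollary}\label{planes}
The scheme $M$ is smooth of dimension $4$. For $\Sigma = \Sigma_i^+$ and $F \in \D^b(M)$ we have
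\begin{equation}\label{dual}
\RHom(\CO_\Sigma,F) \cong H^\bullet(\Sigma,F|_\Sigma(-2))[-2],
\end{equation}
and the same holds for the copies of $\Sigma$ in $M_U$.
The sheaves $\CO_{\Sigma_i^+}$ are exceptional and completely orthogonal.
\end{corollary}
\begin{proof}
By Propositions~\ref{charts} and~\ref{toric}, $M$ is a smooth fourfold and $\Sigma$ has normal bundle
$\CO(-1)^{\oplus2}$. So~\eqref{dual} is Grothendieck duality for the embedding of $\Sigma$.
For $F = \CO_\Sigma$ the cohomology sheaves of $F|_\Sigma$ are $\CO$, $\CO(1)^{\oplus 2}$, $\CO(2)$
in degrees $0,-1,-2$. Only the last one contributes to~\eqref{dual}, and it gives $\C$ in degree $0$.
Different planes $\Sigma_i^+$ are disjoint, so their structure sheaves are orthogonal.
\end{proof}

Let $\CO(a,b)$ be the line bundle on $M_0$ whose sections are the functions of weight $(a,b)$ on $\Omega$.
On $W^+$ it is the pullback of $\CO_{\PP^2}(a)$, and on $W^-$ it is the pullback of $\CO_{\PP^2}(b)$.
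Setting $s = t = 1$ trivializes all these bundles on $W^+\cap W^-$ and identifies this open set
with the spectrum of
$$
R = \C[\alpha_1,\alpha_2,\beta_1,\beta_2] = \bigoplus_{n\in\mathbb{Z}} R_n,
\qquad \deg\alpha_j = 1, \quad \deg\beta_j = -1.
$$

\begin{lemma}\label{coh}
If $a,b \ge -2$ and $a + b \ge -1$, then $\CO(a,b)$ has no higher cohomology and
$$
H^0(M_0,\CO(a,b)) = \bigoplus_{-b \le n \le a} R_n.
$$
\end{lemma}
\begin{proof}
The pushforward of $\CO(a,b)|_{W^+}$ to $\PP^2$ is a sum of line bundles $\CO(a+m)$ with $m \ge 0$,
so it has no higher cohomology. An element $f \in R_n$ corresponds to the rational section
$fs^{a-n}t^{b+n}$ of $\CO(a,b)$, so the sections over $W^+$ form the subspace $R_{\le a}$.
Likewise, the cohomology over $W^-$ is $R_{\ge -b}$, in degree $0$. By Mayer--Vietoris, the cohomology
over $M_0$ is that of the complex $R_{\le a}\oplus R_{\ge -b} \to R$.
This map is surjective since $a + b \ge -1$, and its kernel is as stated.
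\end{proof}

In particular, the Stein factorization of $M_0 \to Y_0$ passes through $X_0 = \Spec R_0$.
This is the quadratic cone of tensors $\alpha\otimes\beta \in K^\vee\otimes K^\vee$.
The ring $R_0$ is obtained from $\C[Y_0]$ by adjoining $\alpha_1\beta_2 - \alpha_2\beta_1$, which is a square root
of the discriminant of $w = \alpha\beta$. Stein factorization commutes with flat base change, so
$X_U = X_0\times_{Y_0}U$. This recovers the description of $X$ given in the Introduction.

The main role will be played by two vector bundles and an algebra:
$$
\CE = \CO(1,0)\oplus\CO(0,1), \qquad
\CE' = \CE\otimes\CO(0,-1) = \CO(1,-1)\oplus\CO, \qquad
\Lambda = \begin{pmatrix} R_0 & R_1 \\ R_{-1} & R_0 \end{pmatrix}.
$$
We keep the same notation for the pullbacks of bundles to $M_U$, and put
$\Lambda_U = \Lambda\otimes_{\C[Y_0]}\C[U]$.

\begin{corollary}\label{ext}
On $M_U$ we have $\RHom(\CE,\CE) = \RHom(\CE',\CE') = \Lambda_U$ and $\RHom(\CE,\CE') = 0$.
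\end{corollary}
\begin{proof}
By flat base change we can compute on $M_0$. The summands of $\CE^\vee\otimes\CE$ are $\CO(n,-n)$,
and those of $\CE^\vee\otimes\CE'$ are $\CO(n,-n-1)$, where $|n| \le 1$.
By Lemma~\ref{coh} the former have cohomology $R_n$ and the latter are acyclic.
\end{proof}

\section{The small resolution}\label{s-res}

The cone $X_0$ has two small resolutions. One of them is
$$
X_0^+ = \{(\alpha\otimes\beta,[\beta]) \mid \beta \ne 0\} \subset X_0\times\PP(K^\vee),
$$
the total space of $K^\vee\otimes\CO(-1)$ over $\PP(K^\vee) = \PP^1$. The other records $[\alpha]$
instead of $[\beta]$. The rational map $M_0 \dashrightarrow X_0^+$ is given by the two sections
$\beta_1,\beta_2$ of $\CO(-1,1)$, whose common zero scheme is $\Sigma^+$. So it is undefined exactly
along $\Sigma^+$, and it becomes regular on the blowup of $\Sigma^+$.
The other resolution is related to $\Sigma^-$ in the same way.

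A small resolution of $X$ is glued from an \'etale local choice of one of these two resolutions
at each node. The one called $X^+$ in the Introduction is thus characterized by
$X_U^+ = X_0^+\times_{Y_0}U$ for all our charts.

Let $\xi\colon\TM \to M$ be the blowup of $\bigsqcup\Sigma_i^+$, with exceptional divisor $E$.
The rational map $\nu\colon\TM \to X^+$ is regular, since it is regular over each chart. We put
$$
\Psi = \xi_*\nu^*\colon \D^b(X^+) \to \D^b(M).
$$

To study $\Psi$ we need two standard results. The first is a form of Beilinson's theorem~\cite{Be}.

\begin{lemma}\label{beil}
Let $p\colon Z \to \PP^n$ be an affine morphism and let $F \in \D(\QCoh Z)$.
If $\RHom(p^*\CO(k),F) = 0$ for $n+1$ consecutive integers $k$, then $F = 0$.
\end{lemma}
\begin{proof}
By the Koszul complex on $\PP^n$ we have $\RHom(\CO(k),p_*F) = 0$ for all $k$.
Hence $p_*F = 0$, and so $F = 0$ because $p$ is affine.
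\end{proof}

\begin{proposition}[{\cite[Theorem~7.6]{HV}}]\label{tilt}
Let $Z$ be smooth over $\C$ and projective over an affine scheme of finite type.
Let $\CT$ be a vector bundle on $Z$ such that $\Ext^{>0}(\CT,\CT) = 0$ and $\RHom(\CT,F) \ne 0$
for all nonzero $F \in \D(\QCoh Z)$. Then $\End(\CT)$ has finite global dimension, and $\RHom(\CT,-)$
identifies $\D^b(Z)$ with the bounded derived category of finitely generated $\End(\CT)$-modules.
In particular, $\CT$ generates $\D^b(Z)$.
\end{proposition}

We apply this to the pullback $\CT$ of $\CO_{\PP^1}(-1)\oplus\CO_{\PP^1}$ to $X_U^+$.

\begin{corollary}\label{gen}
The bundle $\CT$ generates $\D^b(X_U^+)$, we have $\RHom(\CT,\CT) = \Lambda_U$,
and the algebra $\Lambda_U$ has finite global dimension.
\end{corollary}
\begin{proof}
For $n \le 1$, decomposing by the degree $m$ in $\alpha$, we get
$$
H^\bullet(X_0^+,\CO(-n)) = \bigoplus_{m \ge 0} S^mK\otimes H^\bullet(\PP^1,\CO(m-n)) = R_n.
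$$
So $\RHom(\CT,\CT) = \Lambda_U$ by flat base change. The smooth scheme $X_U^+$ is closed
in $X_U\times\PP^1$, hence it is projective over the affine scheme $X_U$ and affine over $\PP^1$.
By Lemma~\ref{beil} the assumptions of Proposition~\ref{tilt} are satisfied.
\end{proof}

\begin{proposition}\label{psi}
The functor $\Psi$ is fully faithful and has a right adjoint $\Psi^!$.
On each chart $\Psi_U(\CT) \cong \CE'$.
\end{proposition}
\begin{proof}
The right adjoint is $\Psi^!(F) = \nu_*(\xi^*F\otimes\CO(E))$. Both functors and the unit
of adjunction commute with \'etale base change on $Y$. Full faithfulness means that the unit
is an isomorphism, so it can be checked on charts.

The sections $\beta_1,\beta_2$ generate the subsheaf $\xi^*\CO(-1,1)\otimes\CO(-E)$ of $\xi^*\CO(-1,1)$,
so this subsheaf is $\nu^*\CO(1)$. Since $\xi_*\CO(E) = \xi_*\CO = \CO$, the projection formula gives
$$
\Psi_U(\CO(-1)) = \CO(1,-1), \qquad \Psi_U(\CO) = \CO.
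$$
Thus $\Psi_U(\CT) = \CE'$. By Corollaries~\ref{gen} and~\ref{ext}, the source and the target of
$$
\Psi_U\colon \RHom(\CT,\CT) \to \RHom(\CE',\CE')
$$
are both equal to $\Lambda_U$. Both identifications are obtained by writing an endomorphism
as a matrix of functions of $\alpha$ and $\beta$. On the dense open subset $\{s = t = 1,\ \beta \ne 0\}$
the functor is just the pullback along $(\alpha,\beta) \mapsto (\alpha\otimes\beta,[\beta])$,
so the displayed map is the identity. As $\CT$ generates $\D^b(X_U^+)$, it follows that $\Psi_U$ is fully faithful.
\end{proof}

\section{The Clifford algebra}\label{s-cl}

When $\CL$ is trivialized, $\CB_0$ is the even part of the algebra generated by $\CV$ with relations
$v^2 = q(v)$. The ordered squarefree monomials of even degree in a local basis of $\CV$ form a basis of $\CB_0$.
Following~\cite{K14}, let $\CS$ be the quotient of $\rho^*\CB_0$ by the left ideal generated locally
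by the products $vu$, where $v \in \rho^*\CV$ and $u \in \CU$. The matrix~\eqref{matrix} makes this module explicit.

\begin{proposition}\label{cliff}
On each chart $\CS \cong \CE$, and the action of $\CB_0$ on $\CS$ gives an isomorphism
$\Gamma(U,\CB_0) \cong \End(\CE) = \Lambda_U$.
\end{proposition}
\begin{proof}
By flat base change it suffices to treat the standard family. For $v \in V$ the matrix $A(v)$
and its adjugate $A'(v)$ are endomorphisms of $\CE$, and $A'(v)A(v) = A(v)A'(v) = q(v)$.
Hence $v \mapsto \left(\begin{smallmatrix} 0 & A'(v) \\ A(v) & 0 \end{smallmatrix}\right)$
defines an action of the Clifford algebra on $\CE\oplus\CE$. The even part preserves the first summand,
which gives a homomorphism of $\C[Y_0]$-algebras
$$
\theta\colon \Gamma(Y_0,\CB_0) \to \End(\CE) = \Lambda, \qquad \theta(v'v) = A'(v')A(v).
$$
Since $A'(e_1+e_2) = 1$, the image of $\theta$ contains $A(v)$ for every $v \in V$.

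Consider the section $\epsilon = \left(\begin{smallmatrix} s \\ t \end{smallmatrix}\right)$ of $\CE$.
By the definition of $\Omega$ and $\pi$, the map $V\otimes\CO \to \CE$, $v \mapsto A(v)\epsilon$,
is surjective with kernel $\CU$. So the map of modules $\rho^*\CB_0 \to \CE$, $b \mapsto \theta(b)\epsilon$,
is surjective and factors through $\CS$. If $v_1,\dots,v_4$ is a local basis of $V\otimes\CO$
with $v_3,v_4 \in \CU$, then $\CS$ is locally generated by the two elements $1$ and $v_1v_2$,
because all other basic monomials end in $v_3$ or $v_4$. As $\CE$ is locally free of rank $2$,
the surjection $\CS \to \CE$ is an isomorphism.

Next, the image of $\theta$ contains the diagonal idempotents $A(e_1)$ and $A(e_2)$.
Multiplying them by $A(k)$, $k \in K$, we see that it also contains the matrices
$\left(\begin{smallmatrix} 0 & \alpha_j \\ 0 & 0 \end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix} 0 & 0 \\ \beta_j & 0 \end{smallmatrix}\right)$.
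These elements generate $\Lambda$, since the factors of a monomial of degree $0$ or $\pm1$ in $R$
can be ordered so that $\alpha$'s and $\beta$'s alternate. Thus $\theta$ is surjective.
Its source is free of rank $8$ over $\C[Y_0]$. Its target has rank at least $8$, because $R_0$ has rank $2$
and embeds into $R_1$ and $R_{-1}$. Hence the kernel is torsion, and therefore zero.
\end{proof}

\begin{corollary}\label{phi}
The formula $\Phi(G) = \rho^*G\otimes_{\CB_0}\CS$ defines a fully faithful functor
$\Phi\colon\D^b(Y,\CB_0) \to \D^b(M)$ with right adjoint $\Phi^!(F) = \rho_*(\CS^\vee\otimes F)$.
On each chart $\CB_0$ generates $\D^b(U,\CB_0)$, and $\Phi_U(\CB_0) \cong \CE$.
\end{corollary}
\begin{proof}
By Proposition~\ref{cliff} and Corollary~\ref{gen}, the algebra $\Gamma(U,\CB_0)$ has finite global dimension.
So $\CB_0$ generates $\D^b(U,\CB_0)$. As $\Phi_U(\CB_0) = \CS \cong \CE$ and finitely many charts cover $Y$,
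the functor $\Phi$ preserves boundedness. The formula for $\Phi^!$ is the usual adjunction,
and it commutes with \'etale base change, so again full faithfulness can be checked on charts.
There it holds because the map $\RHom_{\CB_0}(\CB_0,\CB_0) \to \RHom(\CE,\CE)$ is an isomorphism,
by Proposition~\ref{cliff} and Corollary~\ref{ext}.
\end{proof}

\section{Derived category of $M$}\label{s-der}

All three components are now embedded into $\D^b(M)$. We first check that they are in the right order.

\begin{proposition}\label{orth}
The sequence $\Psi(\D^b(X^+))$, $\Phi(\D^b(Y,\CB_0))$, $\{\CO_{\Sigma_i^+}\}_{i=1}^N$ is semiorthogonal.
\end{proposition}
\begin{proof}
On a chart, the image of $\Psi_U$ lies in the subcategory generated by $\CE'$, and the image
of $\Phi_U$ lies in the one generated by $\CE$. Since $\RHom(\CE,\CE') = 0$, we get $\Phi_U^!\Psi_U = 0$
for every chart, and so $\Phi^!\Psi = 0$.

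Both $\CE$ and $\CE'$ restrict to $\Sigma^+$ as $\CO(1)\oplus\CO$. Using a chart around $y_i$, we see that
for $F$ in the image of $\Psi$ or $\Phi$ the restriction $F|_{\Sigma_i^+}$ lies in the subcategory
generated by $\CO(1)\oplus\CO$. The bundles $\CO(-1)$ and $\CO(-2)$ on a plane are acyclic,
so $\RHom(\CO_{\Sigma_i^+},F) = 0$ by~\eqref{dual}.
\end{proof}

For generation we cut $M_0$ into $W^+$, which is a vector bundle over $\PP^2$, and its complement,
which is a vector bundle over $\PP^1$.

\begin{proposition}\label{full}
Let $F \in \D^b(M)$. If $\Psi^!F = 0$, $\Phi^!F = 0$, and $\RHom(\CO_{\Sigma_i^+},F) = 0$ for all $i$,
then $F = 0$.
\end{proposition}
\begin{proof}
Fix a chart, and let $\mathcal{C} \subset \D^b(M_U)$ be the subcategory of objects $G$
with $\RHom(G,F_U) = 0$. By adjunction it contains $\CE'$ and $\CE$, and by~\eqref{dual} it contains
the structure sheaf of the preimage $\Sigma_U^+$ of $\Sigma^+$. Thus
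$$
\CO,\quad \CO(1,-1),\quad \CO(1,0),\quad \CO(0,1),\quad \CO_{\Sigma_U^+} \ \in\ \mathcal{C}.
$$

Let $\iota\colon Z \to M_U$ be the embedding of the divisor $\{t = 0\}$. In $M_0$ this divisor is the part
of $W^-$ lying over the line $\{t = 0\} \subset \PP^2$. So $Z$ is affine over $\PP^1$,
and $\CO(a,b)|_Z$ is the pullback $\CO_Z(b)$ of $\CO_{\PP^1}(b)$.
The Koszul complexes of $t$ and of $(\beta_1,\beta_2)$ give exact sequences
\begin{gather*}
0 \to \CO(1,-1) \to \CO(1,0) \to \iota_*\CO_Z \to 0,
\qquad
0 \to \CO \to \CO(0,1) \to \iota_*\CO_Z(1) \to 0,\\
0 \to \CO(2,-2) \to \CO(1,-1)^{\oplus 2} \to \CO \to \CO_{\Sigma_U^+} \to 0.
\end{gather*}
The first two show that $\iota_*\CO_Z$ and $\iota_*\CO_Z(1)$ belong to $\mathcal{C}$.
By Lemma~\ref{beil} the object $\iota^!F_U = F_U|_Z(1)[-1]$ is zero. So by Nakayama's lemma the support of $F_U$
does not meet $Z$, and $\RHom(-,F_U)$ can be computed on $M_U\setminus Z = W_U^+$.

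The third sequence shows that $\CO(2,-2) \in \mathcal{C}$. Now $W_U^+$ is affine over $\PP^2$,
and the bundles $\CO$, $\CO(1,-1)$, $\CO(2,-2)$ restrict to it as the pullbacks of $\CO$, $\CO(1)$, $\CO(2)$.
A second application of Lemma~\ref{beil} gives $F_U = 0$. The charts cover $Y$, so $F = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Corollary~\ref{planes} gives the smoothness of $M$ and the assertion about the sheaves $\CO_{\Sigma_i^+}$.
The functors $\Psi$ and $\Phi$ are fully faithful and have right adjoints by Proposition~\ref{psi}
and Corollary~\ref{phi}. The embedding of the third component has a right adjoint as well,
because the spaces~\eqref{dual} are finite-dimensional. By Proposition~\ref{orth} the three subcategories,
preceded by their common right orthogonal, form a semiorthogonal decomposition of $\D^b(M)$.
This orthogonal is zero by Proposition~\ref{full}.
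\end{proof}

\section{Concluding remarks}\label{s-rem}

\begin{remark}
The decomposition obtained here is the same as in~\cite{K14}. The morphism $\nu$ is the composition
denoted there by $\mu_+\circ\xi_+$, since the two agree on a dense open set. The module $\CS$ is the one
denoted there by $\CS_0$, once left and right modules are exchanged by the standard anti-involution of $\CB_0$.
The original argument also yields two results that are not part of Theorem~\ref{main} and are not reproved here:
the flip of $M$ is a $\PP^1$-fibration over $X^+$, and $\D^b(Y,\CB_0)$ is a twisted derived category of $X^+$.
On a chart the second one is visible in the identity $\CE' = \CE\otimes\CO(0,-1)$.
\end{remark}

\begin{remark}
It is asked in~\cite[Section~6]{K14} what happens when $\dim Y > 3$. If $D_3 = \emptyset$ and the maps $\kappa$
are surjective, the proof of Proposition~\ref{charts} gives charts with $\varphi$ smooth rather than \'etale,
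so the same toric fourfold still serves as a local model. Two difficulties noted there remain.
Monodromy along $D_2$ may exchange the planes $\Sigma^+$ and $\Sigma^-$, and points of corank $3$
require a different model. It would be interesting to know whether the latter has an equally simple
presentation as a quotient.
\end{remark}

\end{document}
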